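\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Two edge labels suffice for tree-colourings by sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C15; Secondary 05C70, 05C78}
\keywords{1-2-3 Conjecture, edge labelling, tree-colouring, $f$-factor}

\begin{document}

\begin{abstract}
  A vertex-colouring of a graph is a \emph{tree-colouring} if each colour class
  induces a forest. We prove that the edges of every graph can be labelled
  with~$1$ and~$2$ so that the sums of the labels at the vertices form a
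  tree-colouring. This settles a conjecture of Gao, Wang, and Wu from 2016. Our
  proof also settles the corresponding conjecture for products, due to
  Bensmail, Hocquard, Lajou, and Sopena.
\end{abstract}

\maketitle

\section{Introduction}

By a graph we mean a finite simple graph. A \emph{$k$-labelling} of a graph~$G$
is a map $\lambda\colon E(G)\to\{1,\ldots,k\}$. It colours each vertex~$v$ with
the sum $\sigma_\lambda(v)$ of the labels on the edges at~$v$, and it is
\emph{proper} if adjacent vertices receive different sums. The 1-2-3 Conjecture
of Karo\'nski, {\L}uczak, and Thomason~\cite{KaLuTh04}, proved by
Keusch~\cite{Ke24}, states that every graph without isolated edges has a proper
$3$-labelling. The third label is needed: a complete graph on at least two
vertices has no proper $2$-labelling, because two of its vertices must meet the
same number of edges labelled~$2$. Gao, Wang, and Wu~\cite{GaWaWu16} conjectured
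that two labels are enough once the colour classes are allowed to induce
forests. A vertex-colouring with this property, that is, one with no
monochromatic cycle, is called a \emph{tree-colouring}.

\begin{conjecture}\label{conj:main}
  Every graph has a $2$-labelling~$\lambda$ such that $\sigma_\lambda$ is a
  tree-colouring.
\end{conjecture}

Dudek and Wajc~\cite{DuWa11} showed that it is NP-complete to decide whether a
graph has a proper $2$-labelling, and Madarasi and Simon~\cite{MaSi26} showed
that this remains so for cubic planar graphs. The bipartite graphs with a proper
$2$-labelling were determined by Thomassen, Wu, and Zhang~\cite{ThWuZh16}. Deng
and Qiu~\cite{DeQi25a,DeQi25b} proved that the labels~$1$ and~$2$ always suffice
to distinguish neighbours if each vertex also carries a label that counts
towards its own sum. As for Conjecture~\ref{conj:main}, Gao, Wang, and
Wu~\cite{GaWaWu16} verified it for complete graphs, series-parallel graphs, and
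graphs of maximum average degree at most~$3$. Bensmail, Hocquard, and
Marcille~\cite{BeHoMa24} proved it for bipartite graphs, $2$-degenerate graphs,
and graphs of maximum average degree less than~$10/3$. We prove it for all
graphs.

\begin{theorem}\label{thm:main}
  Every graph~$G$ has a $2$-labelling~$\lambda$ such that, for each integer~$i$,
  the vertices~$v$ with $\sigma_\lambda(v)=i$ induce a forest in~$G$.
\end{theorem}

In particular, two labels suffice to distinguish the ends of all but at most
$n-1$ edges of any $n$-vertex graph. We deduce Theorem~\ref{thm:main} from a more
general statement, in which the vertices start with arbitrary values. Both are
proved in Section~\ref{sub:main}.

\begin{theorem}\label{thm:general}
  For every graph~$G$ and every map $\alpha\colon V(G)\to\mathbb R$, there is a
  spanning subgraph~$H$ of~$G$ such that $v\mapsto\alpha(v)+d_H(v)$ is a
  tree-colouring of~$G$.
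\end{theorem}

Bensmail, Hocquard, Lajou, and
Sopena~\cite[Conjecture~4.1 in the arXiv version]{BeHoLaSo22} proposed the
analogue of Conjecture~\ref{conj:main} for products, and proved it for complete,
bipartite, and subcubic graphs. Theorem~\ref{thm:general} confirms their
conjecture too, and shows that the particular labels~$1$ and~$2$ play no special
role for sums.

\begin{corollary}\label{cor:variants}
  Let~$G$ be a graph.
  \begin{enumerate}
    \renewcommand{\theenumi}{\roman{enumi}}
    \item There is a $2$-labelling of~$G$ for which the products of the labels
    at the vertices form a tree-colouring.
    \item For any distinct real numbers~$a$ and~$b$, there is a map
    $E(G)\to\{a,b\}$ for which the sums at the vertices form a tree-colouring.
  \end{enumerate}
\end{corollary}

\subsection*{Overview of the proof}
We may assume that~$G$ is $2$-edge-connected and that~$\alpha$ is
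integer-valued. We split~$V(G)$ into a set~$T$ inducing a forest and a set~$S$
whose vertices each have at least two neighbours in~$T$. The aim is to give even
colours to~$T$ and odd colours to~$S$, so that only cycles inside~$S$ need
attention. This use of parity follows Keusch~\cite{Ke24}, who has an independent
set in place of our forest.

The colours on~$S$ are fixed before any edge is chosen. Their classes are
successive induced forests of maximum weight, adapting the partition into
maximum-weight independent sets of Deng and Qiu~\cite{DeQi25b}. An exchange
argument shows that these colours satisfy a family of inequalities resembling
Tutte's condition for an $f$-factor (Lemma~\ref{lem:greedy}). We contract each
tree of~$G[T]$ and use Tutte's theorem to realise the colours exactly
(Proposition~\ref{prop:realise}); the use of degree-constrained subgraphs in this
area goes back to Addario-Berry, Dalal, McDiarmid, Reed, and
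Thomason~\cite{AdDaMcReTh07}. The odd components in Tutte's condition are paid
for by two spare edges at each tree other than the first.

This works provided that $|S|\equiv\sum_v\alpha(v)\pmod 2$. To deal with the
other parity, we take the first tree to be a largest induced tree of~$G$
(Lemma~\ref{lem:frames}). Apart from one degenerate case, we can then either
remove a leaf from it, or add a vertex that creates a single cycle, which we
prevent from being monochromatic.

\section{Colouring by heaviest forests}

For a real-valued map~$g$ and a finite subset~$X$ of its domain, put
$g(X):=\sum_{x\in X}g(x)$. If~$Y$ is a set of vertices of a graph~$J$, then
$J[Y]$ is the subgraph induced by~$Y$, and $J-Y$ is obtained by deleting~$Y$.
Thus $d_{J-Y}(x)$ counts the neighbours of~$x$ outside~$Y$. The construction in
the next lemma is that of Deng and Qiu~\cite{DeQi25b}, with forests in place of
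independent sets and with only odd colours allowed.

\begin{lemma}\label{lem:greedy}
  Let~$J$ be a graph and let $b\colon V(J)\to\mathbb R$. There is a
  tree-colouring~$c$ of~$J$ with odd integers such that $w:=c-b$ is non-negative
  and
  \begin{equation}\label{eq:greedy}
    \sum_{x\in X}\bigl(w(x)-2-d_{J-Y}(x)\bigr)\le w(Y)
    \qquad\text{for all disjoint } X,Y\subseteq V(J)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  We may assume that~$J$ has a vertex. Go through the odd integers $i\ge\min b$
  in increasing order. At step~$i$, call a vertex~$v$ \emph{available} if it is
  not yet coloured and $b(v)\le i$. Among the sets of available vertices that
  induce a forest, including the empty set, choose a set~$I_i$ maximising
  $\sum_{v\in I_i}(i-b(v))$, and put $c(v):=i$ for $v\in I_i$. Once $i>\max b$,
  every uncoloured vertex is available and has positive weight, so each further
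  step colours a vertex until none is left. Hence~$c$ is a tree-colouring
  of~$J$, and $w\ge0$.

  Let $X,Y\subseteq V(J)$ be disjoint, and write $X=\{x_1,\ldots,x_k\}$ with
  $c(x_1)\ge\cdots\ge c(x_k)$. We define odd integers $c'(x_1),\ldots,c'(x_k)$
  in this order. When~$x_r$ is considered, say that a neighbour $u\notin Y$
  of~$x_r$ \emph{occupies} the odd integer~$i$ if either $c(u)=i$, or $u=x_s$
  with $s<r$ and $c'(x_s)=i$. Let $c'(x_r)$ be the largest odd integer less than
  $c(x_r)$ that is occupied by at most one such neighbour.

  Each neighbour occupies at most one integer less than $c(x_r)$, since
  $c(x_s)\ge c(x_r)$ whenever $s<r$. There are $(c(x_r)-c'(x_r))/2-1$ odd
  integers strictly between $c'(x_r)$ and $c(x_r)$, and each is occupied by at
  least two neighbours. Therefore $c(x_r)-c'(x_r)-2\le d_{J-Y}(x_r)$, that is,
  \begin{equation}\label{eq:drop}
    w(x)-2-d_{J-Y}(x)\le c'(x)-b(x)\qquad\text{for every } x\in X\,.
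  \end{equation}

  For an odd integer $i\ge\min b$, let
  $X_i:=\{x\in X\colon c'(x)=i\text{ and }b(x)\le i\}$. Every $x\in X_i$ has
  $c(x)>i$, so it was available at step~$i$ and does not belong to~$I_i$. Add
  the vertices of~$X_i$ to $I_i\setminus Y$ in increasing order of their
  indices. By the definition of~$c'$, each added vertex has at most one
  neighbour among the vertices already present. Thus $(I_i\setminus Y)\cup X_i$
  induces a forest, and the choice of~$I_i$ gives
  \[
    \sum_{x\in X_i}\bigl(c'(x)-b(x)\bigr)
      \le\sum_{y\in I_i\cap Y}\bigl(i-b(y)\bigr)=w(I_i\cap Y)\,.
  \]
  A vertex $x\in X$ lying in no~$X_i$ has $c'(x)-b(x)<0$. Summing over~$i$
  therefore yields $\sum_{x\in X}(c'(x)-b(x))\le w(Y)$, and~\eqref{eq:greedy}
  follows from~\eqref{eq:drop}.
\end{proof}

\section{Realising colours by degrees}

\subsection{Factors}

In the multigraphs below, loops and parallel edges are allowed, and a loop
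adds~$2$ to the degree of its vertex. Let~$M$ be a multigraph and let~$f$ map
its vertices to non-negative integers. An \emph{$f$-factor} of~$M$ is a spanning
subgraph in which every vertex~$v$ has degree~$f(v)$. For disjoint
$X,Y\subseteq V(M)$, let $q(X,Y)$ be the number of components~$K$ of
$M-(X\cup Y)$ for which $f(V(K))$ plus the number of edges between~$K$ and~$X$
is odd, and put
\[
  \delta(X,Y):=f(Y)+\sum_{x\in X}\bigl(d_{M-Y}(x)-f(x)\bigr)-q(X,Y)\,.
\]
We need the $f$-factor theorem of Tutte~\cite{Tu52}; see~\cite{Tu81} for a
treatment that includes loops.

\begin{theorem}\label{thm:tutte}
  The multigraph~$M$ has an $f$-factor if and only if $\delta(X,Y)\ge0$ for all
  disjoint $X,Y\subseteq V(M)$.
\end{theorem}

If $Z:=V(M)\setminus(X\cup Y)$ and there are~$e$ edges between~$X$ and~$Z$, then
$q(X,Y)\equiv f(Z)+e$ and $\sum_{x\in X}d_{M-Y}(x)\equiv e\pmod 2$. This gives
the familiar congruence
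\begin{equation}\label{eq:parity}
  \delta(X,Y)\equiv f(V(M))\pmod 2\,.
\end{equation}
When only the parities of the degrees are prescribed, the following standard
fact is enough.

\begin{lemma}\label{lem:join}
  Let~$L$ be a connected graph, and let $\eta\colon V(L)\to\mathbb Z$ be such
  that $\eta(V(L))$ is even. Then~$L$ has a spanning subgraph in which each
  vertex~$v$ has degree congruent to~$\eta(v)$ modulo~$2$.
\end{lemma}
\begin{proof}
  Pair up the vertices at which~$\eta$ is odd, join each pair by a path, and
  keep the edges that lie on an odd number of these paths.
\end{proof}

\subsection{Frames}

Let $A_1,\ldots,A_m$, with $m\ge1$, be disjoint non-empty sets of vertices of a
graph~$G$, such that each $G[A_j]$ is connected and no edge joins two of these
sets. Put
\[
  T:=A_1\cup\cdots\cup A_m\qquad\text{and}\qquad S:=V(G)\setminus T\,.
\]
If $v\in S$ has a neighbour in~$T$, its \emph{home} is the set~$A_j$ of least
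index containing a neighbour of~$v$. The edges from~$v$ to its home are
\emph{home edges}, and the other edges from~$v$ to~$T$ are \emph{links}. We call
$(A_1,\ldots,A_m)$ a \emph{frame} of~$G$, with \emph{exterior}~$S$, if
\begin{enumerate}
  \renewcommand{\theenumi}{F\arabic{enumi}}
  \item every vertex of~$S$ has a neighbour in~$T$;
  \item every vertex of~$S$, with at most one exception, has at least two home
  edges;
  \item for every $j\ge2$, at least two links have an end in~$A_j$.
\end{enumerate}
A frame allows us to control the colours on its exterior and, at the same time,
the parities of all other colours.

\begin{proposition}\label{prop:realise}
  Let $(A_1,\ldots,A_m)$ be a frame of a graph~$G$, with exterior~$S$. Let
  $\alpha\colon V(G)\to\mathbb Z$, and let~$O$ be a set with
  $S\subseteq O\subseteq V(G)$ and $|O|\equiv\alpha(V(G))\pmod 2$. Then~$G$ has
  a spanning subgraph~$H$ such that $\alpha+d_H$ is odd exactly on~$O$ and
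  restricts to a tree-colouring of~$G[S]$.
\end{proposition}
\begin{proof}
  Put $J:=G[S]$. For $v\in S$, let~$t(v)$ be the number of edges from~$v$ to
  $T=V(G)\setminus S$, let~$\ell(v)$ be the number of links among them, and put
  \[
    \rho(v):=\frac{t(v)}2-1\,.
  \]
  By~(F1) and~(F2), we have $\rho(v)\ge\ell(v)/2$ for all $v\in S$ except
  possibly one, for which $\rho(v)=(\ell(v)-1)/2$. Hence
  \begin{equation}\label{eq:reserve}
    \rho(U)\ge\frac{\ell(U)-1}2\qquad\text{for every } U\subseteq S\,.
  \end{equation}
  Apply Lemma~\ref{lem:greedy} to~$J$ with $b:=\alpha+\rho$, obtaining~$c$
  and~$w$, and define
  \[
    f(v):=c(v)-\alpha(v)=w(v)+\rho(v)\qquad(v\in S)\,.
  \]
  Each~$f(v)$ is an integer and is at least~$-1/2$, so it is non-negative.

  Let $N:=f(S)+|V(G)|+1$. Form a multigraph~$M$ from~$G$ as follows. For
  each~$j$, delete the edges of~$G[A_j]$, identify the vertices of~$A_j$ into
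  one vertex~$a_j$, keeping any parallel edges, and attach~$N$ loops at~$a_j$.
  Choose $f(a_j)\in\{N,N+1\}$ with
  \[
    f(a_j)\equiv|O\cap A_j|-\alpha(A_j)\pmod 2\,.
  \]
  As~$c$ takes odd values and $S\subseteq O$, we have
  $f(V(M))\equiv|O|-\alpha(V(G))\equiv0\pmod 2$.

  We check that~$M$ has an $f$-factor. Let $X,Y\subseteq V(M)$ be disjoint. A
  vertex~$a_j$ in~$Y$ contributes $f(a_j)\ge N$ to $\delta(X,Y)$, and a
  vertex~$a_j$ in~$X$ contributes at least $2N-f(a_j)\ge N-1$. So if $X\cup Y$
  contains some~$a_j$, then
  \[
    \delta(X,Y)\ge N-1-f(S)-|V(G)|=0\,.
  \]
  Assume now that $X\cup Y\subseteq S$. For $x\in X$, we have
  $d_{M-Y}(x)=d_{J-Y}(x)+2\rho(x)+2$. Together with~\eqref{eq:greedy}, this
  gives
  \begin{equation}\label{eq:delta}
  \begin{split}
    \delta(X,Y)
      &=w(Y)-\sum_{x\in X}\bigl(w(x)-2-d_{J-Y}(x)\bigr)+\rho(X\cup Y)-q(X,Y)\\
      &\ge\rho(X\cup Y)-q(X,Y)\,.
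  \end{split}
  \end{equation}

  To bound $q(X,Y)$, consider a component~$K$ of $M-(X\cup Y)$ that does not
  contain~$a_1$. By~(F1), it contains some~$a_j$; take the least such~$j$, so
  that $j\ge2$. Let $v\in S$ be an end of a link whose other end is in~$A_j$.
  The home of~$v$ is a set~$A_i$ with $i<j$. Thus~$v$ is adjacent in~$M$ both
  to~$a_j$, which lies in~$K$, and to~$a_i$, which lies in another component of
  $M-(X\cup Y)$. It follows that $v\in X\cup Y$. By~(F3), at least two links
  therefore join~$K$ to $X\cup Y$. Different components give different links,
  and so
  \[
    q(X,Y)\le1+\frac{\ell(X\cup Y)}2\,.
  \]
  Combining this with~\eqref{eq:reserve} and~\eqref{eq:delta}, we obtain
  $\delta(X,Y)\ge-3/2$. By~\eqref{eq:parity}, $\delta(X,Y)$ is an even integer,
  so it is non-negative. Theorem~\ref{thm:tutte} now provides an $f$-factor
  of~$M$.

  The edges of this factor other than loops correspond to the edges of a
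  spanning subgraph~$H_0$ of~$G$. For $v\in S$, we have
  $\alpha(v)+d_{H_0}(v)=c(v)$. Since loops contribute even amounts to degrees,
  \[
    \sum_{v\in A_j}\bigl(\alpha(v)+d_{H_0}(v)\bigr)
      \equiv\alpha(A_j)+f(a_j)\equiv|O\cap A_j|\pmod 2
  \]
  for every~$j$. No edge of~$G[A_j]$ belongs to~$H_0$. Hence
  Lemma~\ref{lem:join}, applied to~$G[A_j]$, supplies edges inside~$A_j$ whose
  addition to~$H_0$ makes the colour of $v\in A_j$ odd exactly when $v\in O$.
  Adding these edges for every~$j$ leaves the colours on~$S$ unchanged and
  produces the required subgraph~$H$.
\end{proof}

\section{Correcting the parity}

\subsection{Frames from a largest induced tree}

To meet the parity hypothesis of Proposition~\ref{prop:realise}, we construct
several frames that differ only in their first set. For $A\subseteq V(G)$, write
$N[A]$ for the set of vertices that lie in~$A$ or have a neighbour in~$A$.

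\begin{lemma}\label{lem:frames}
  Let~$G$ be a $2$-edge-connected graph with at least three vertices. There are
  disjoint non-empty sets $W,A,A_2,\ldots,A_m\subseteq V(G)$, where $m\ge1$,
  such that
  \begin{enumerate}
    \renewcommand{\theenumi}{\roman{enumi}}
    \item each of $A,A_2,\ldots,A_m$ induces a tree;
    \item $W$ is a clique, and each of its vertices has exactly one neighbour
    in~$A$ and none in $A_2\cup\cdots\cup A_m$;
    \item every vertex of $N[A\cup W]\setminus(A\cup W)$ has at least two
    neighbours in~$A$;
    \item $(A\cup W',A_2,\ldots,A_m)$ is a frame of~$G$ for every non-empty
    $W'\subseteq W$, and also for $W'=\emptyset$ if $|W|=1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take an induced tree of~$G$ with as many vertices as possible, delete one of
  its leaves, and let~$A$ be the set of remaining vertices. Let~$W$ be the set
  of vertices outside~$A$ with exactly one neighbour in~$A$. Both sets are
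  non-empty, as the tree has at least two vertices and~$W$ contains the deleted
  leaf. For each $u\in W$, the set $A\cup\{u\}$ again induces a largest tree, so
  no vertex outside it has exactly one neighbour in it. Consequently, $u$ is
  adjacent to every other vertex of~$W$ and to no vertex outside~$N[A]$.
  Thus~$W$ is a clique and
  \begin{equation}\label{eq:neighbourhood}
    N[A\cup W]=N[A]\,,
  \end{equation}
  which implies~(iii).

  Put $T_1:=A$. Suppose that $j\ge2$, that $T_{j-1}$ has been defined, and that
  $U_j:=V(G)\setminus N[T_{j-1}]$ is non-empty. Let~$D$ be a component
  of~$G[U_j]$. As~$G$ is $2$-edge-connected, there are two distinct edges
  $e_j,e_j'$ with exactly one end in~$D$. Their other ends lie in
  $N[T_{j-1}]\setminus T_{j-1}$. A shortest path in~$D$ between their ends
  in~$D$, possibly a single vertex, is an induced tree. Extend its vertex set to
  an inclusion-maximal set $A_j\subseteq V(D)$ inducing a tree, and put
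  $T_j:=T_{j-1}\cup A_j$. A vertex of $U_j\setminus A_j$ with a neighbour
  in~$A_j$ lies in~$D$, so by maximality it has at least two neighbours
  in~$A_j$. We stop at the index~$m$ for which $N[T_m]=V(G)$. Now~(i) holds by
  construction, and~(ii) follows from~\eqref{eq:neighbourhood}, since
  $A_2,\ldots,A_m$ avoid~$N[A]$.

  For~(iv), put $A_1:=A\cup W'$. Then $G[A_1]$ is connected, and $N[A_1]=N[A]$
  by~\eqref{eq:neighbourhood}. Hence no edge joins two of $A_1,\ldots,A_m$,
  and~(F1) holds. For $j\ge2$, the ends of~$e_j$ and~$e_j'$ outside~$A_j$ belong
  to the exterior and have a home of index less than~$j$. These two edges are
  therefore links, which proves~(F3). A vertex with home~$A_j$, where $j\ge2$,
  lies in $U_j\setminus A_j$ and so has at least two home edges. By~(iii), the
  same is true of a vertex outside~$W$ with home~$A_1$. Finally, each vertex of
  $W\setminus W'$ has $1+|W'|$ home edges. Thus~(F2) holds if $W'\neq\emptyset$
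  or $|W|=1$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Vertices with equal values of $\alpha+d_H$ also have equal values of
  $\lfloor\alpha\rfloor+d_H$, so we may assume that~$\alpha$ is integer-valued.
  No cycle contains a bridge, so we may delete all bridges and treat the
  remaining components separately. Single vertices are trivial, and hence we may
  assume that~$G$ is $2$-edge-connected and has at least three vertices.

  Take the sets $W,A,A_2,\ldots,A_m$ given by Lemma~\ref{lem:frames}, and put
  \[
    T_0:=A\cup A_2\cup\cdots\cup A_m\qquad\text{and}\qquad
    S_0:=V(G)\setminus T_0\,.
  \]
  Write $\mathcal F(W')$ for the frame in part~(iv) of that lemma; its exterior
  is $S_0\setminus W'$. By parts~(i) and~(ii), the graph $G[T_0\cup W']$ is a
  forest if $|W'|\le1$, and has exactly one cycle if $|W'|=2$. In each
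  application of Proposition~\ref{prop:realise} below, a monochromatic cycle
  must lie entirely inside~$O$ or entirely outside it.

  Suppose first that $|S_0|\not\equiv\alpha(V(G))\pmod 2$. Choose $u\in W$ and
  apply Proposition~\ref{prop:realise} to $\mathcal F(\{u\})$, with~$O$ equal to
  its exterior. There is no monochromatic cycle inside~$O$, and the other
  vertices induce a forest, so we are done. From now on, assume that
  \begin{equation}\label{eq:remaining}
    |S_0|\equiv\alpha(V(G))\pmod 2\,.
  \end{equation}
  If $|W|=1$, the same argument applies to $\mathcal F(\emptyset)$ with
  $O:=S_0$. If~$W$ consists of two vertices, both of degree~$2$ in~$G$, apply
  Proposition~\ref{prop:realise} to $\mathcal F(W)$ with $O:=S_0$. In this case
  $G[W]$ is a single edge forming a component of~$G[O]$. Every cycle inside~$O$
  therefore lies in the exterior $S_0\setminus W$ and is not monochromatic. As
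  $G[T_0]$ is a forest, we are done again.

  Two cases remain. In each, we choose distinct vertices $u,z\in W$, a set
  $R\subseteq\{u,z\}$, and a number $\varepsilon\in\{0,1\}$.
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}
    \item If $|W|=2$, write $W=\{u,z\}$ with $d_G(z)\ge3$. Put $R:=\{u,z\}$, and
    choose~$\varepsilon$ so that $\alpha(z)+\varepsilon\neq\alpha(u)$.
    \item If $|W|\ge3$, choose~$u$ and~$z$ whose neighbours in~$A$ lie in the
    same bipartition class of the tree~$G[A]$. Put $R:=\{z\}$, and
    choose~$\varepsilon$ so that $\alpha(z)+\varepsilon$ is odd.
  \end{enumerate}
  Put $S:=S_0\setminus\{u,z\}$, and let~$C$ be the unique cycle of $G-S$. It
  consists of the edge~$uz$, the edges from~$u$ and~$z$ to~$A$, and the possibly
  trivial path in~$G[A]$ between their ends. In case~(b) this path has even
  length, so~$C$ is odd. In both cases, every edge at~$u$ or~$z$ that is not
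  in~$C$ has its other end in~$S$. Moreover, $z$ has a neighbour $y\in S$: in
  case~(a) because $d_G(z)\ge3$, and in case~(b) because~$W$ is a clique.

  Let~$G'$ be obtained from~$G$ by deleting all edges between~$R$ and~$S$. Then
  $\mathcal F(\{u,z\})$ is also a frame of~$G'$. Indeed, the deleted edges are
  home edges of vertices with home $A\cup\{u,z\}$, and each such vertex keeps at
  least two home edges. For a vertex outside~$W$, this follows from
  Lemma~\ref{lem:frames}(iii). A vertex of $W\setminus\{u,z\}$ exists only in
  case~(b), and it keeps its edge to~$u$ and its edge to~$A$. In particular, all
  homes and links are unchanged.

  Let~$\alpha'$ be obtained from~$\alpha$ by adding~$\varepsilon$ at both~$y$
  and~$z$. By~\eqref{eq:remaining}, we have $|S|\equiv\alpha'(V(G))\pmod 2$.
  Apply Proposition~\ref{prop:realise} to~$G'$, the frame $\mathcal F(\{u,z\})$,
  and~$\alpha'$, with $O:=S$. Let~$H_1$ be the resulting subgraph, with the
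  edge~$yz$ added if $\varepsilon=1$. Since $G'[S]=G[S]$, the colouring
  $\alpha+d_{H_1}$ is odd exactly on~$S$ and restricts to a tree-colouring
  of~$G[S]$. So~$C$ is the only cycle of~$G$ that can be monochromatic.
  Let~$H_2$ be the spanning subgraph whose edge set is the symmetric difference
  of~$E(H_1)$ and~$E(C)$. This changes no parity and no colour on~$S$, so~$C$ is
  also the only cycle that can be monochromatic under $\alpha+d_{H_2}$.

  Suppose, for a contradiction, that~$C$ is monochromatic under both colourings.
  For $v\in V(C)$, let~$\beta(v)$ be~$\alpha(v)$ plus the number of edges of
  $E(H_1)\setminus E(C)$ at~$v$. Each edge of~$C$ lies in exactly one of~$H_1$
  and~$H_2$, and hence
  \[
    \bigl(\alpha(v)+d_{H_1}(v)\bigr)+\bigl(\alpha(v)+d_{H_2}(v)\bigr)
      =2\beta(v)+2\qquad\text{for every } v\in V(C)\,.
  \]
  Thus~$\beta$ is constant on~$V(C)$, with value
  $\beta(z)=\alpha(z)+\varepsilon$. In case~(a), we also have
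  $\beta(u)=\alpha(u)$, contrary to the choice of~$\varepsilon$. In case~(b),
  $\beta$ is odd on~$V(C)$, whereas $\alpha+d_{H_1}$ is even there. Every vertex
  of~$C$ then meets exactly one edge of $E(H_1)\cap E(C)$, which is impossible
  because an odd cycle has no perfect matching. Therefore one of
  $\alpha+d_{H_1}$ and $\alpha+d_{H_2}$ is a tree-colouring of~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:variants}]
  Given distinct real numbers~$a$ and~$b$, apply Theorem~\ref{thm:general} with
  $\alpha(v):=a\,d_G(v)/(b-a)$. Label the edges of~$H$ with~$b$ and all other
  edges with~$a$. The sum at~$v$ is
  \[
    a\,d_G(v)+(b-a)\,d_H(v)=(b-a)\bigl(\alpha(v)+d_H(v)\bigr)\,,
  \]
  so the sums form a tree-colouring. This proves
  Corollary~\ref{cor:variants}(ii), and Theorem~\ref{thm:main} is the case
  $a=1$, $b=2$. For Corollary~\ref{cor:variants}(i), take $\alpha:=0$, and label
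  the edges of~$H$ with~$2$ and all other edges with~$1$. The product at~$v$ is
  then $2^{d_H(v)}$, so the products form a tree-colouring as well.
\end{proof}

\end{document}
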